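# A short proof of strong convergence of the alternating Halpern–Mann iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinis and Pinto proved that the alternating Halpern–Mann iteration for two nonexpansive maps in a complete CAT(0) space converges to the common fixed point nearest the anchor. We give a short, self-contained proof based on one Lyapunov function. It uses only two basic CAT(0) inequalities and the contraction principle, and it has no asymptotic regularity step. The same argument removes the hypothesis that the Mann parameters have bounded variation, and allows them to approach 0 and 1.

## 1. Introduction

Throughout, $C$ is a nonempty closed convex subset of a complete CAT(0) space $(X,d)$, and $T,U:C\to C$ are nonexpansive maps with
$$F:=\operatorname{Fix}T\cap\operatorname{Fix}U\neq\emptyset .$$
We write $(1-t)v\oplus tw$ for the point of the geodesic segment $[v,w]$ at distance $t\,d(v,w)$ from $v$. Given $u,x_0\in C$, $\alpha_n\in[0,1]$ and $\beta_n\in(0,1)$, define
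$$
y_n=(1-\alpha_n)Tx_n\oplus\alpha_nu,\qquad x_{n+1}=(1-\beta_n)Uy_n\oplus\beta_ny_n .
$$
The *alternating Halpern–Mann iteration* is the sequence $x_0,y_0,x_1,y_1,\dots$. Let $P_Fu$ denote the point of $F$ nearest to $u$.

**Theorem A** (Dinis–Pinto [8, Theorem 1.1]). *The iteration converges to $P_Fu$ if*

- (i) $\alpha_n\to0$;
- (ii) $\sum\alpha_n=\infty$;
- (iii) $\sum|\alpha_{n+1}-\alpha_n|<\infty$;
- (iv) $\sum|\beta_{n+1}-\beta_n|<\infty$;
- (v) $0<\liminf\beta_n\le\limsup\beta_n<1$.

### Previous work

The proof in [8] is the only published proof of Theorem A that I know. It also gives explicit rates, which are separate results and are not pursued here. Even without the rates, it has four stages:

1. asymptotic regularity, first of the sequence and then with respect to $U$ and $T$;
2. an approximate projection argument on sets of approximate fixed points, using uniform convexity and quasilinearization;
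3. metastability, and hence the Cauchy property;
4. a separate identification of the limit.

The first stage was extended to uniformly convex hyperbolic spaces by Leuştean and Pinto [13], and to a stochastic scheme by Pischke and Powell [14]. Both papers keep (iv).

For $U=\mathrm{Id}$ the scheme is Halpern's iteration [10]. Its convergence under (i)–(iii) is due to Wittmann [18] in Hilbert spaces and to Saejung [15] in CAT(0) spaces. Following Shioji and Takahashi [16], Saejung combines asymptotic regularity, convergence of Browder's approximating curve, and Banach limits. Kohlenbach and Leuştean [12] eliminated the Banach limits but kept asymptotic regularity, as does the recent work [9]. For the case $T=\mathrm{Id}$, see [2, 5, 6].

Under (iv), one can also regard $(y_n)$ as a Halpern iteration for a sequence of maps with summable variation, the setting of [1] and [15]. That reduction moves the work into the convergence theorems for such sequences, whose proofs again start with asymptotic regularity.

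### What is new

We give a direct proof of the following stronger statement.

**Theorem 1.** *Suppose that*
$$
\sum\alpha_n=\infty,\qquad \sum|\alpha_{n+1}-\alpha_n|<\infty,\qquad \frac{\alpha_n}{\beta_n(1-\beta_n)}\to0 .
$$
*Then $x_n\to P_Fu$ and $y_n\to P_Fu$.*

Conditions (i) and (v) imply the third hypothesis. So Theorem 1 contains Theorem A and shows that (iv) is unnecessary.

The new ingredient is the Lyapunov function
$$
E_n=d^2(x_n,P_Fu)+\frac{\alpha_n}{t}\,d^2(x_n,z_t),
$$
where $z_t$ is a point of Browder's curve that does not depend on $n$. The usual proofs need asymptotic regularity to show that an error term in the recursion for $d^2(x_n,P_Fu)$ has nonpositive upper limit. We only bound that term by a telescoping difference plus small errors, and the second summand of $E_n$ cancels the difference. The proof never estimates $d(x_n,x_{n+1})$ or $d(x_n,Tx_n)$. It uses no weak compactness, asymptotic centres, Banach limits, quasilinearization or metastability.

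The other ingredients are classical, and we prove them in full. Convergence of the curve in Step 2 is due to Browder [4] and Halpern [10], and in CAT(0) spaces to Kirk [11]; we adapt Halpern's monotonicity argument. Comparing the iterates with this curve is an idea used in [15, 16]. The closing induction is the standard argument behind Xu's lemma [19].

## 2. Proof of Theorem 1

We use two standard inequalities, valid in every CAT(0) space for $t\in[0,1]$ (see [7, Lemma 2.5] and [3, Proposition II.2.2]):
$$
d^2\big((1-t)v\oplus tw,\,q\big)\le(1-t)d^2(v,q)+t\,d^2(w,q)-t(1-t)d^2(v,w),\tag{1}
$$
$$
d\big((1-t)v\oplus tw,\,(1-t)v'\oplus tw'\big)\le(1-t)d(v,v')+t\,d(w,w').\tag{2}
$$

### Step 1. A single map with fixed point set $F$

Put $Vx=\frac12x\oplus\frac12Ux$ and $S=V\circ T$. By (2), both maps are nonexpansive. Clearly $F\subseteq\operatorname{Fix}S$. Conversely, if $Sx=x$ and $q\in F$, then (1) gives
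$$
d^2(x,q)=d^2(VTx,q)\le d^2(x,q)-\tfrac14d^2(Tx,UTx).
$$
Thus $UTx=Tx$, so $x=VTx=Tx$ and $x\in F$. Hence $\operatorname{Fix}S=F$.

### Step 2. Browder's curve

For $t\in(0,1)$, the contraction principle and (2) give a point $z_t\in C$ with $z_t=(1-t)Sz_t\oplus tu$. Set
$$r(t)=(1-t)\,d^2(u,Sz_t)=\frac{d^2(u,z_t)}{1-t}.$$
By (1) and nonexpansiveness of $S$,
$$
d^2(Sx,z_t)\le(1-t)\,d^2(x,z_t)+t\big(d^2(u,Sx)-r(t)\big)\qquad(x\in C).\tag{3}
$$
In particular,
$$
d^2(q,z_t)+r(t)\le d^2(u,q)\qquad(q\in F).\tag{4}
$$

Let $0<s<t<1$. Apply (1) to $z_s$ with $q=z_t$, and multiply (3) with $x=z_s$ by $1-s$:
$$
\begin{aligned}
d^2(z_s,z_t)&\le(1-s)\,d^2(Sz_s,z_t)+s\big((1-t)r(t)-r(s)\big),\\
(1-s)\,d^2(Sz_s,z_t)&\le(1-s)(1-t)\,d^2(z_s,z_t)+t\big(r(s)-(1-s)r(t)\big).
\end{aligned}
$$
Adding gives $(s+t-st)\,d^2(z_s,z_t)\le(t-s)\big(r(s)-r(t)\big)$. Since $s+t-st\ge t-s>0$,
$$d^2(z_s,z_t)\le r(s)-r(t).$$

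So $r$ is monotone, and it is bounded by (4). Therefore $z_t$ is Cauchy as $t\downarrow0$ and converges to some $p\in C$. Since $d(z_t,Sz_t)=t\,d(u,Sz_t)\to0$, we have $p\in\operatorname{Fix}S=F$. Also $r(t)\to d^2(u,p)$. Letting $t\downarrow0$ in (4) shows that $p$ is the unique point of $F$ nearest to $u$.

### Step 3. Two estimates for the iteration

Let $B$ be the intersection of $C$ with the closed ball about $p$ of radius $\max\{d(x_0,p),d(u,p)\}$. It is convex and invariant under $T$ and $U$, so it contains all $x_n$, $y_n$, $Tx_n$ and $Sx_n$. By (4) it also contains every $z_t$. After rescaling the metric, we may assume $\operatorname{diam}B\le1$. Then $d^2(\cdot,q)$ is 2-Lipschitz on $B$ for each $q\in B$. Write
$$
a_n=d^2(x_n,p),\qquad b_n=\beta_n(1-\beta_n),\qquad e_n=d(y_n,Uy_n).
$$

Apply (1) to $x_{n+1}$ and then to $y_n$, noting that $(1-\alpha_n)d^2(u,Tx_n)\ge d^2(u,y_n)$. This gives the first estimate:
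$$
\begin{aligned}
a_{n+1}&\le d^2(y_n,p)-b_ne_n^2\\
&\le(1-\alpha_n)a_n+\alpha_n\big(d^2(u,p)-d^2(u,y_n)\big)-b_ne_n^2 .
\end{aligned}\tag{5}
$$

Now let $\varepsilon>0$, and fix $t\in(0,1)$ with $r(t)\ge d^2(u,p)-\varepsilon$. Put
$$K=4/t,\qquad g_n=d^2(x_n,z_t)/t\in[0,K].$$
We have $d(Sx_n,Vy_n)\le d(Tx_n,y_n)\le\alpha_n$. The points $Vy_n$, $y_n$ and $x_{n+1}$ all lie on the segment $[y_n,Uy_n]$, which has length $e_n$. Hence $Sx_n$ is within $\alpha_n+e_n$ of both $x_{n+1}$ and $y_n$.

In (3) with $x=x_n$, replace $Sx_n$ by $x_{n+1}$ on the left and by $y_n$ on the right. Each replacement costs at most $2(\alpha_n+e_n)$. Using $1-t\le1$ and dividing by $t$, we get the second estimate:
$$
d^2(u,p)-d^2(u,y_n)\le\varepsilon+g_n-g_{n+1}+K(\alpha_n+e_n).\tag{6}
$$

### Step 4. The Lyapunov function

Insert (6) into (5). Completing the square gives $K\alpha_ne_n-b_ne_n^2\le K^2\alpha_n^2/(4b_n)$, so
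$$
a_{n+1}+\alpha_ng_{n+1}\le(1-\alpha_n)a_n+\alpha_ng_n+\alpha_n\Big(\varepsilon+K\alpha_n+\frac{K^2\alpha_n}{4b_n}\Big).
$$
Since $0\le g_n\le K$, the quantity $E_n=a_n+\alpha_ng_n$ satisfies
$$
E_{n+1}\le(1-\alpha_n)E_n+\alpha_n\Big[\varepsilon+2K\alpha_n+\frac{K^2\alpha_n}{4b_n}\Big]+K|\alpha_{n+1}-\alpha_n|.\tag{7}
$$

By hypothesis $\alpha_n\le\alpha_n/b_n\to0$. Choose $N$ so that the square bracket is at most $2\varepsilon$ for all $n\ge N$, and $K\sum_{k\ge N}|\alpha_{k+1}-\alpha_k|\le\varepsilon$. Induction on $n\ge N$ gives
$$
E_n\le2\varepsilon+E_N\prod_{k=N}^{n-1}(1-\alpha_k)+K\sum_{k=N}^{n-1}|\alpha_{k+1}-\alpha_k| .
$$
The product tends to $0$ because $\sum\alpha_k=\infty$. Hence $\limsup a_n\le\limsup E_n\le3\varepsilon$. As $\varepsilon$ was arbitrary, $x_n\to p$. Finally, $d(y_n,p)\le d(x_n,p)+\alpha_n\to0$. $\blacksquare$

## 3. Remarks on the hypotheses

**More parameters are allowed.** For $\alpha_n=1/(n+1)$, Theorem 1 applies to any sequence with $(n+4)^{-1/2}\le\beta_n\le1-(n+4)^{-1/2}$, however irregular. The hypothesis $\sum|\alpha_{n+1}-\alpha_n|<\infty$ may also be replaced by Xu's condition $|\alpha_{n+1}-\alpha_n|=o(\alpha_n)$ from [19]. In that case, absorb the last term of (7) into the square bracket.

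**The condition $\alpha_n=o(\beta_n(1-\beta_n))$ cannot be relaxed to $O(\beta_n(1-\beta_n))$ at either endpoint.** Take $C=\mathbb R$, $x_0=1$ and $\alpha_n=1/(n+2)$, with either of the following choices:

- $T=\mathrm{Id}$, $U=0$, $u=1$ and $\beta_n=1-\alpha_n$;
- $T=U=-\mathrm{Id}$, $u=-1$ and $\beta_n=\alpha_n/2$.

In both cases $F=\{0\}$, conditions (i)–(iii) hold, $\alpha_n/(\beta_n(1-\beta_n))\le3$, and
$$x_{n+1}=(1-\alpha_n)\big((1-\alpha_n)x_n+\alpha_n\big).$$
If $x_n\ge\frac13$, then $x_{n+1}\ge\frac13(1+\alpha_n-2\alpha_n^2)\ge\frac13$. So $x_n\not\to0$.

**Unlike (iv), condition (iii) cannot simply be deleted** (compare Suzuki [17]). On $\mathbb R$, take $T=-\mathrm{Id}$, $U=\mathrm{Id}$, $u=1$, $x_0=-1$ and $\beta_n=\frac12$. Let $\alpha_{2k}=1/(k+2)$ and $\alpha_{2k+1}=0$. All the other hypotheses of Theorem A hold, but $x_n=(-1)^{n+1}$.
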